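\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{\mathbb H}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\tf}{\mathfrak t}
\newcommand{\nf}{\mathfrak n}
\newcommand{\qi}{\mathbf i}
\newcommand{\iH}{\operatorname{Im}\bH}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}

\title{Complete hypertoric manifolds and volume comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

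\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the Dancer--Swann classification of
  complete hyperKähler \(4n\)-manifolds with a tri-Hamiltonian action
  of an \(n\)-torus. No restriction is placed on the topology. The
  main step shows that the moment map identifies the orbit space with
  \(\bR^{3n}\). This is deduced, in all dimensions at once, from the
  mean value inequality and volume comparison. The Schoen--Yau theory
  of developing maps, the Martin boundary and the Legendre transform
  are not needed.
\end{abstract}

\section{Introduction}

A compact symplectic manifold with a Hamiltonian action of a torus of
half its dimension can be recovered from the image of its moment map.
A hyperKähler manifold has three symplectic forms, and the
corresponding objects are the \emph{hypertoric} manifolds, where the
torus has a quarter of the dimension. Completeness of the metric now
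takes the place of compactness, and an arrangement of affine subspaces
of codimension three takes the place of the moment polytope.

The complete examples with finite Betti numbers were determined by
Bielawski~\cite{Bielawski}. The topological hypothesis was removed by
Swann~\cite{Swann} in dimension four, and by Dancer and
Swann~\cite{DS} in general. The answer is that each such manifold is
the product of a hyperKähler quotient of a flat Hilbert manifold with
copies of \(S^1\times\bR^3\), and carries a Taub-NUT deformation of
the product metric.

The difficulty lies in showing that the moment map is a bijection on
the orbit space. In dimension four, the existing proof obtains
injectivity from the theorem of Schoen and Yau~\cite{SY} on conformal
immersions of manifolds of non-negative scalar curvature. It obtains
surjectivity from the Martin representation of harmonic functions on
the complement of a polar set. Higher dimensions are then reached
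through four-dimensional hyperKähler quotients, the Legendre transform
and analytic continuation.

We replace this chain by one estimate on a Euclidean ball,
Proposition~\ref{prop:three}, which yields injectivity and
surjectivity together. It is applied along three-planes of irrational
direction. These are transverse to all the singular subspaces, so
there are no exceptional planes to treat and no quotients to form. The
metric is then found from Liouville's theorem. The classification is
Theorem~\ref{thm:main}, and Remark~\ref{rem:twist} discusses a point in
its interpretation. No result of \cite{Bielawski,Swann,DS} is assumed:
we include proofs of the known local theory and of the existence of
the models, and indicate their sources as we go.

\section{Hypertoric manifolds}

Let \(T=\tf/2\pi\Gamma\) be a torus of dimension \(n\), with
\(\Gamma\cong\bZ^n\), and put \(B=\iH\otimes\tf^*\). A
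\emph{hypertoric manifold} is a connected hyperKähler manifold
\((M,g,I,J,K)\) of dimension \(4n\), together with an effective action
of \(T\) preserving the structure and an invariant map
\(\mu=(\mu_I,\mu_J,\mu_K)\colon M\to B\) such that
\[
  d\mu_A^X=\omega_A(X,\cdot)=g(AX,\cdot),
  \qquad X\in\tf,\quad A=I,J,K.
\]
Isomorphisms are equivariant tri-holomorphic isometries that respect
the moment maps. We write \(\overline\mu\colon M/T\to B\) for the
induced map.

Two kinds of affine subspace of \(B\) will occur. A \emph{flat} is a
set
\[
  H(u,\lambda)=\{b\in B\mid b(u)=\lambda\},
\]
where \(\lambda\in\iH\) and the \emph{normal} \(u\in\Gamma\) is
primitive. A \emph{plane} of direction \(\alpha\in\tf^*\setminus\{0\}\)
is a set \(\{b+y\otimes\alpha\mid y\in\iH\}\). We identify it with
\(\bR^3\) using the coordinate~\(y\).

The basic example is \(\bH\), with \(I,J,K\) given by right
multiplication by \(-\mathbf i,-\mathbf j,-\mathbf k\) and with the
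action \(q\mapsto e^{\qi t}q\). Its moment map
\(h(q)=\frac12\overline q\,\qi\,q\) induces a homeomorphism
\(\bH/S^1\to\iH\) and has \(\abs{h(q)}=\frac12\abs q^2\). For
\(q\ne0\), the differential \(dh_q\) maps \((\qi q)^\perp\) onto
\(\iH\), multiplying lengths by \(\abs q\).

\subsection{Free orbits}

The description of the metric on the set \(M^\circ\) of free orbits is
due to Pedersen and Poon~\cite{PP}; see also~\cite{HKLR}. We need only
the following part of it.

Let \(\mathcal G_p\) be the tangent space to the orbit through \(p\).
Invariance of \(\mu\) says that \(g(AX,Y)=0\) for \(X,Y\in\tf\), so
\(\mathcal G_p,I\mathcal G_p,J\mathcal G_p,K\mathcal G_p\) are mutually
orthogonal. For \(p\in M^\circ\) they span \(T_pM\), and
\(\overline\mu\) is a local diffeomorphism there. On \(M^\circ\) the
form \(G(X,Y)=g(X,Y)\) on \(\tf\) is positive definite. Its inverse
\(V\), which takes values in \(S^2\tf\), is the \emph{potential}.

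Choose a basis \(X_i\) of \(\tf\) and put \(x_i^A=\mu_A^{X_i}\). Let
\(\theta=\sum\theta^iX_i\) be the connection form with horizontal space
\(\mathcal G^\perp\). Then
\begin{equation}
  \label{eq:GH}
  \begin{aligned}
    g&=\sum G_{ij}\theta^i\theta^j+\sum V^{ij}dx_i^Adx_j^A,\\
    \omega_I&=\sum\theta^i\wedge dx_i^I+\sum V^{ij}dx_i^J\wedge dx_j^K,
  \end{aligned}
\end{equation}
and cyclically, as one sees by taking the \(X_i\) orthonormal at a
given point. In particular, for a unit vector \(e\in\iH\),
\begin{equation}
  \label{eq:length}
  \text{the horizontal lift of \(e\otimes\alpha\) has squared length
  \(V(\alpha,\alpha)\).}
\end{equation}

\begin{lemma}
  \label{lem:free}
  Regarded locally as a function on \(B\), the potential is harmonic
  on every plane. It determines the curvature \(d\theta\).
\end{lemma}

\begin{proof}
  The equation \(d\omega_I=0\) reads
  \begin{equation}
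    \label{eq:closed}
    \sum d\theta^i\wedge dx_i^I+\sum dV^{ij}\wedge dx_i^J\wedge dx_j^K=0.
  \end{equation}
  Its terms of type \(dx^Jdx^Jdx^K\) show that
  \(\partial V^{ij}/\partial x_k^J\) is symmetric in \(i,j,k\). The
  same holds for \(I\) and \(K\), so
  \(Q^{ijkl}=\sum_A\partial^2V^{ij}/\partial x_k^A\partial x_l^A\) is
  totally symmetric. On a plane of direction \(\alpha\),
  equation~\eqref{eq:closed} and its cyclic permutations restrict to
  \(\alpha(d\theta)=-{*}d\bigl(V(\alpha,\alpha)\bigr)\). Applying \(d\)
  gives \(Q(\alpha,\alpha,\alpha,\alpha)=0\). Hence \(Q=0\), which
  proves the first claim.

  The difference \((F^i)\) of two curvatures compatible with \(V\) has
  \(\sum_iF^i\wedge dx_i^A=0\) for each \(A\). Wedging with all the
  \(dx_j^A\), \(j\ne i\), shows that each monomial of \(F^i\) has a
  factor of type \(dx^A\). A monomial of degree two cannot have factors
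  of all three types, so \(F^i=0\).
\end{proof}

\subsection{Special orbits}

The structure of the moment map near the remaining orbits was found by
Bielawski~\cite[\S4]{Bielawski}. We follow his idea of comparing it
with the linear model, and record the behaviour of \(V\) at the same
time.

\begin{lemma}
  \label{lem:local}
  For \(p\in M\), there is a basis \(u_1,\dots,u_n\) of \(\Gamma\) such
  that the stabiliser of \(p\) is the subtorus generated by
  \(u_1,\dots,u_\ell\), for some \(\ell\geqslant0\). Put
  \(\lambda_j=\mu(p)(u_j)\) and \(r_j(b)=\abs{b(u_j)-\lambda_j}\). Then
  \(\overline\mu\) maps a neighbourhood of the orbit of \(p\)
  homeomorphically onto an open subset of \(B\). In this
  neighbourhood, the non-free orbits are those lying over the flats
  \(H(u_j,\lambda_j)\), \(j\leqslant\ell\). If \(\ell\geqslant1\), then
  \begin{equation}
    \label{eq:pole}
    V(b)=\sum_{j\leqslant\ell}\frac{u_j\otimes u_j}{2r_j(b)}
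    +o\Bigl(\sum_{j\leqslant\ell}\frac1{r_j(b)}\Bigr)
    \qquad\text{as \(b\to\mu(p)\).}
  \end{equation}
\end{lemma}

\begin{proof}
  Let \(S\) be the stabiliser and \(\ell\) its dimension. It acts
  faithfully on \(T_pM\) and trivially on the quaternionic span of
  \(\mathcal G_p\), so faithfully on the orthogonal complement
  \(\bH^\ell\). A compact Abelian subgroup of \(\mathrm{Sp}(\ell)\) can
  be diagonalised, so for reasons of dimension \(S\) is the full
  diagonal torus. This gives the basis, with \(u_j\) rotating the
  \(j\)th coordinate \(q_j\) of \(\bH^\ell\) for \(j\leqslant\ell\).

  By the slice theorem, the exponential map identifies \(W/S\) with a
  neighbourhood of the orbit in \(M/T\), where \(W\) is a small
  invariant neighbourhood of \(0\) in the normal space
  \(\bR^{3(n-\ell)}\oplus\bH^\ell\). The invariant map
  \(y=(\mu^{u_j}-\lambda_j)_{j>\ell}\) has differential at \(0\) that
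  is invertible on the first summand and zero on the second. We may
  therefore use \((y,q)\) as coordinates, and take \(W\) to be a
  product of balls. For \(j\leqslant\ell\), write
  \[
    \mu^{u_j}=\lambda_j+h(q_j)+\varepsilon_j(y,q).
  \]
  The function \(\mu^{u_j}\) is critical at \(p\), and its Hessian is
  fixed by the linearised action. So \(\varepsilon_j\) has zero
  \(2\)-jet at the origin. By invariance,
  \(\partial\varepsilon_j/\partial q_l\) vanishes where \(q_l=0\).
  Thus, near the origin,
  \begin{equation}
    \label{eq:error}
    \partial\varepsilon_j/\partial y=o(1),\qquad
    \partial\varepsilon_j/\partial q_l=o(1)\abs{q_l}.
  \end{equation}

  The functions \(y\) and \(w_l=h(q_l)\) identify \(W/S\) with a
  product of balls in \(\bR^{3n}\). In these coordinates
  \(\varepsilon_j\) is continuous, and by~\eqref{eq:error} it has
  gradient \(o(1)\) away from the subspaces \(w_l=0\), which have
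  codimension three. After shrinking \(W\), the map
  \(\overline\mu-\mu(p)\) is therefore the identity plus a
  contraction. Such a map is a homeomorphism onto an open set.

  Along \(q_j=0\) the vector field \(u_j\) vanishes, so \(\mu^{u_j}\)
  is constant and \(\varepsilon_j=0\). Now \eqref{eq:error} gives
  \(2r_j=(1+o(1))\abs{q_j}^2\). This identifies the non-free orbits,
  since they are the ones where some \(q_j\) is zero. Finally, the Gram
  matrix of the vector fields
  \(u_1/\abs{q_1},\dots,u_\ell/\abs{q_\ell},u_{\ell+1},\dots,u_n\)
  tends to \(\operatorname{diag}(1_\ell,G')\) at the origin, with
  \(G'\) positive definite. Inverting it gives~\eqref{eq:pole}.
\end{proof}

\subsection{Dimension three}

We come to the estimate on which the classification rests. It uses the
weighted Bishop--Gromov inequality of Qian~\cite{Qian} and
Lott~\cite{Lott}, see also~\cite{WW}, in the following form. Let
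\((Y,\hat g)\) be a complete Riemannian three-manifold, and let
\(\psi\) be a smooth function with
\(\Ric+\Hess\psi-d\psi\otimes d\psi\geqslant0\). Then the measure
\(\nu=e^{-\psi}\vol_{\hat g}\) of geodesic balls satisfies
\begin{equation}
  \label{eq:BG}
  \nu\bigl(\hat B(z,\rho)\bigr)\geqslant
  (\rho/R)^4\,\nu\bigl(\hat B(z,R)\bigr),\qquad 0<\rho\leqslant R.
\end{equation}

Volume comparison was applied to developing maps by Carron and
Herzlich~\cite{CH}, within the Schoen--Yau method. The idea of finding
a segment of finite length to a boundary point appears in
\cite[\S3]{Swann}, where injectivity is already known. The argument
below needs no prior global information about the map.

\begin{proposition}
  \label{prop:three}
  Let \(f\colon Y\to\bR^3\) be a local diffeomorphism from a connected
  manifold, and let \(g_0\) be the pull-back of the Euclidean metric.
  Suppose that \(v>0\) is smooth and superharmonic for \(g_0\), and
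  that \(\hat g=vg_0\) is complete. Then \(f\) is a diffeomorphism
  onto~\(\bR^3\).
\end{proposition}

\begin{proof}
  Write \(v=e^{2\psi}\). With \(\nabla\), \(\Delta\) and norms taken in
  \(g_0\), the formulae for a conformal change are
  \begin{align*}
    \Ric_{\hat g}&=-\nabla^2\psi+d\psi\otimes d\psi
                   -(\Delta\psi+\abs{d\psi}^2)g_0,\\
    \Hess_{\hat g}\psi&=\nabla^2\psi-2\,d\psi\otimes d\psi
                        +\abs{d\psi}^2g_0.
  \end{align*}
  Since \(\Delta v\leqslant0\) means
  \(-\Delta\psi\geqslant2\abs{d\psi}^2\), we have
  \[
    \Ric_{\hat g}+\Hess_{\hat g}\psi-d\psi\otimes d\psi
    =-(\Delta\psi)g_0-2\,d\psi\otimes d\psi\geqslant0.
  \]
  So \eqref{eq:BG} holds, with \(\nu=v\vol_{g_0}\).

  Let \(s\colon D\to Y\) be a continuous right inverse of \(f\) on an
  open Euclidean ball. It is enough to show that \(s\) always extends
  to a larger concentric ball. For then \(s\) extends to \(\bR^3\), and
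  its image is open and closed in \(Y\). We rescale so that \(D\) is
  the unit ball, and identify \(D\) with \(s(D)\).

  Fix \(a\in\partial D\). For \(0<t\leqslant1\), let \(D_t\) be the
  Euclidean ball of centre \((1-t)a\) and radius \(t/3\), and let
  \(v_t\) be the mean of \(v\) over \(D_t\). The letter \(c\) will
  denote positive constants independent of \(t\).

  For \(y\in D_t\), the ball of radius \(2t/3\) about \(y\) lies in
  \(D\) and contains \(D_t\). The mean value inequality gives
  \begin{equation}
    \label{eq:lower}
    v\geqslant v_t/8\quad\text{on \(D_t\).}
  \end{equation}
  A fraction at least \(t^2/36\) of the sphere \(\abs y=1-t\) lies in
  \(D_t\), and the mean of \(v\) over this sphere is at most \(v(0)\).
  Hence
  \begin{equation}
    \label{eq:first}
    v_t\leqslant c\,t^{-2}.
  \end{equation}

  For \(\abs y<1/6\), put \(\gamma_y(t)=(1-t)a+ty\), and let
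  \(L_y(t)\) be the \(\hat g\)-length of \(\gamma_y\) on \((t,1]\). As
  \(y\) varies, \(\gamma_y(t)\) fills the ball \(\frac12D_t\)
  concentric with \(D_t\) and of half the radius. The mean of \(v\)
  over \(\frac12D_t\) is at most \(8v_t\), and
  \(\abs{\gamma_y'}\leqslant7/6\). So Fubini's theorem and the
  Cauchy--Schwarz inequality give
  \begin{equation}
    \label{eq:mean}
    \operatorname*{mean}_{\abs y<1/6}L_y(t)
    \leqslant4\int_t^1\sqrt{v_\tau}\,d\tau,
    \qquad 0\leqslant t\leqslant1.
  \end{equation}

  The bound~\eqref{eq:first} just fails to make this finite at
  \(t=0\), but it does provide a point \(z\in\frac12D_t\) whose
  \(\hat g\)-distance from \(0\) is at most \(c(1+\abs{\log t})\). Put
  \(\rho=\frac t6\sqrt{v_t/8}\). By~\eqref{eq:lower} we have
  \(\hat B(z,\rho)\subset D_t\), and by~\eqref{eq:first} we have
  \(\rho\leqslant c\). We may thus choose \(R=c(1+\abs{\log t})\) so
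  that \(R\geqslant\rho\) and \(\hat B(z,R)\supset\hat B(0,1)\). Then
  \eqref{eq:BG} yields
  \[
    (\rho/R)^4\,\nu\bigl(\hat B(0,1)\bigr)
    \leqslant\nu\bigl(\hat B(z,\rho)\bigr)
    \leqslant\nu(D_t)=\tfrac{4\pi}{81}\,t^3v_t.
  \]
  As \(\rho^4\) is a constant multiple of \(t^4v_t^2\), this
  improves~\eqref{eq:first} to
  \[
    v_t\leqslant c\,t^{-1}(1+\abs{\log t})^4.
  \]
  Now \eqref{eq:mean} is finite at \(t=0\), so some \(\gamma_y\) has
  finite length. By completeness it converges in \(Y\), as \(t\to0\),
  to a point over \(a\).

  Take a local inverse of \(f\) through this point, defined on a ball
  \(U_a\) centred at \(a\). It agrees with \(s\) at \(\gamma_y(t)\) for
  small \(t\), and so on the connected set \(U_a\cap D\). Do this for
  every \(a\in\partial D\). A non-empty intersection \(U_a\cap U_{a'}\)
  is connected and meets \(D\), so the local inverses agree with each
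  other. They extend \(s\) to a neighbourhood of \(\overline D\), as
  required.
\end{proof}

\subsection{The orbit space}

Call \(\alpha\in\tf^*\), or a plane of direction \(\alpha\),
\emph{irrational} if \(\alpha(u)\ne0\) for all non-zero
\(u\in\Gamma\). This excludes countably many hyperplanes, so \(\tf^*\)
has a basis \(\alpha_1,\dots,\alpha_n\) of irrational elements. An
irrational plane meets any flat \(H(u,\lambda)\) in a single point
\(z\), and along the plane
\begin{equation}
  \label{eq:transverse}
  \abs{b(u)-\lambda}=\abs{\alpha(u)}\,\abs{y-z}.
\end{equation}
Restriction to planes is also the strategy of \cite{Bielawski,DS}, but
there the directions are rational, so that hyperKähler quotients can
be taken.

We will twice use Bôcher's theorem~\cite{ABR}: a non-negative harmonic
function on a punctured ball about \(z\in\bR^3\) is the sum of
\(\kappa/\abs{y-z}\), for some \(\kappa\geqslant0\), and a function
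harmonic on the whole ball.

\begin{theorem}
  \label{thm:homeo}
  For a complete hypertoric manifold, \(\overline\mu\colon M/T\to B\)
  is a homeomorphism.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:local}, \(\overline\mu\) is a local homeomorphism,
  and we use it to give \(M/T\) a smooth structure. Let \(d\) be the
  distance between orbits. Closed \(d\)-bounded sets are compact,
  because \(M\) is complete.

  Let \(P\) be a plane of irrational direction \(\alpha\), and let
  \(Y\) be a component of \(\overline\mu^{-1}(P)\). It is a
  three-manifold, closed in \(M/T\). By Lemma~\ref{lem:local}, the
  non-free orbits in \(Y\) form a closed discrete set
  \(\{z_1,z_2,\dots\}\). On its complement, \(v=V(\alpha,\alpha)\) is
  positive and harmonic.

  Choose disjoint closed coordinate balls \(O_j\subset Y\), centred at
  the \(z_j\) and of \(d\)-diameter at most \(2^{-j}\). They form a
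  locally finite family. On \(O_j\), write \(v\) as
  \(\kappa_j/\abs{y-z_j}\) plus a harmonic function. Replace the first
  term by its convolution with a radial mollifier of small support,
  which does not change it near \(\partial O_j\). The result is a
  smooth superharmonic function \(\tilde v\) on \(Y\). It equals \(v\)
  outside the \(O_j\), and it is positive by the minimum principle.

  Consider a path in \(Y\) of length \(L\) for \(\tilde vg_0\). Follow
  it, and on reaching any \(O_j\) jump to the last point of the path in
  that ball. The jumps cover a total \(d\)-distance of at most~\(1\).
  By~\eqref{eq:length}, the remaining pieces have horizontal lifts of
  total length at most \(L\). So the end points are at \(d\)-distance
  at most \(L+1\). Thus \(\tilde vg_0\)-bounded sets are relatively
  compact in \(Y\), and \(\tilde vg_0\) is complete. By
  Proposition~\ref{prop:three}, the map \(Y\to P\) is a diffeomorphism.

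  It follows that the constant vector fields \(e\otimes\alpha_i\),
  \(e\in\iH\), lift to complete vector fields on \(M/T\). These commute
  and so define an action of the vector group \(B\), which
  \(\overline\mu\) intertwines with translation. The orbits are open,
  so the action is transitive. As translation is simply transitive,
  \(\overline\mu\) is bijective.
\end{proof}

Say that a countable family of distinct flats
\(H_k=H(u_k,\lambda_k)\), \(k\in\bL\), is \emph{regular} if the normals
of the flats through any one point form part of a basis of \(\Gamma\).
The family may be finite or empty. Write \(\tf_1\) for the span of the
\(u_k\), and \(\tf_1^0\subset\tf^*\) for its annihilator.

As Dancer and Swann observed, a regular family has only finitely many
distinct normals. Indeed, flats with linearly independent normals
always meet, so any basis of \(\tf_1\) chosen from the \(u_k\) is a
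basis of \(\Gamma\cap\tf_1\). Fix one such basis. Exchanging one of
its members for \(u_k\) shows that each non-zero coordinate of \(u_k\)
is \(\pm1\).

A regular family will be called \emph{admissible} if
\begin{equation}
  \label{eq:convergence}
  \sum_{k\in\bL}(1+\abs{\lambda_k})^{-1}<\infty.
\end{equation}
Since the \(u_k\) are bounded, such a family satisfies the hypotheses
of the construction in \cite[\S2.3]{DS}, for the torus with Lie
algebra \(\tf_1\). For the same reason, the series
\[
  V_0=\sum_{k\in\bL}\frac{u_k\otimes u_k}{2r_k},\qquad
  r_k(b)=\abs{b(u_k)-\lambda_k},
\]
converges away from the flats.

\begin{proposition}
  \label{prop:potential}
  Let \(M\) be a complete hypertoric manifold. The image
  \(\Sigma\subset B\) of the non-free orbits is the union of an
  admissible family of flats, and
  \[
    V=V_0+C
  \]
  for a constant \(C\in S^2\tf\) that is positive semi-definite, and
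  positive definite on~\(\tf_1^0\). The flats and \(C\) determine \(M\)
  up to isomorphism.
\end{proposition}

\begin{proof}
  By Theorem~\ref{thm:homeo} and Lemma~\ref{lem:local}, the set
  \(\Sigma\) is closed, and near each of its points it is a finite
  union of flats through that point. Hence, for any flat \(H\), the
  interior of \(H\cap\Sigma\) in \(H\) is also closed in \(H\). So
  \(\Sigma\) is a locally finite union of entire flats \(H_k\), and
  this family is regular. As the flats have codimension three,
  \(B\setminus\Sigma\) is connected and simply-connected.

  Fix \(\xi\in\tf^*\) and an irrational plane \(P\), meeting \(H_k\) at
  \(z_k\). On \(P\), put \(f=V(\xi,\xi)\) and
  \(f_k=\xi(u_k)^2/2r_k\). By~\eqref{eq:transverse}, \(f_k\) is a
  non-negative multiple of \(1/\abs{y-z_k}\). Lemma~\ref{lem:free},
  Bôcher's theorem and~\eqref{eq:pole} show that
  \(f-\sum_{z_k=z}f_k\) extends harmonically across each point \(z\).
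  So for finite \(F\subset\bL\), the function \(f-\sum_{k\in F}f_k\) is
  superharmonic on \(P\). Its lower limit at infinity is non-negative,
  so it is non-negative everywhere. By Harnack's theorem on monotone
  limits, \(f-\sum_{k\in\bL}f_k\) extends to a non-negative harmonic
  function on \(P\). By Liouville's theorem it is constant.

  Thus \(V_0\) converges on \(B\setminus\Sigma\), and \(C=V-V_0\) is
  positive semi-definite and constant along irrational planes. Using
  the directions \(\alpha_1,\dots,\alpha_n\), we see that \(C\) is
  locally constant, and so constant. On \(\tf_1^0\) it agrees with
  \(V\), so it is definite there. For fixed \(b\notin\Sigma\) we have
  \(r_k(b)\leqslant c(1+\abs{\lambda_k})\), so convergence of
  \(V_0(b)\) gives~\eqref{eq:convergence}.

  Suppose that \(M\) and \(\widetilde M\) have the same flats and the
  same \(C\). Then \(M^\circ\) and \(\widetilde M^\circ\) are principal
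  \(T\)-bundles over \(B\setminus\Sigma\), and by Lemma~\ref{lem:free}
  their connections have the same curvature. The base is
  simply-connected, so they are isomorphic as bundles with connection.
  By~\eqref{eq:GH}, this isomorphism preserves the hyperKähler
  structures. The complement of \(M^\circ\) is locally a finite union
  of submanifolds \(q_j=0\) of codimension four, so \(M\) is the metric
  completion of \(M^\circ\), and similarly for \(\widetilde M\). The
  isomorphism therefore extends to a distance-preserving bijection
  \(M\to\widetilde M\). Any such map of Riemannian manifolds is
  smooth~\cite{MS}, and the remaining structure is preserved by
  continuity.
\end{proof}

\subsection{Construction of the models}

It remains to realise these data. For finitely many flats and \(C=0\),
the models are the quotients studied by Bielawski and
Dancer~\cite{BD}. Goto~\cite{Goto} and Hattori~\cite{Hattori} obtained
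the metrics of Anderson, Kronheimer and LeBrun~\cite{AKL} as quotients
of Hilbert manifolds. We use the general form of their construction
given in~\cite{DS}.

Take an admissible family whose normals span \(\tf\). Choose
\(\Lambda_k\in\bH\) with \(h(\Lambda_k)=-\lambda_k\), and put
\begin{align*}
  M_\Lambda&=\Lambda+\ell^2(\bL,\bH),\\
  \tf_\lambda&=\Bigl\{t\in\bR^\bL\Bigm|
               \sum(1+\abs{\lambda_k})t_k^2<\infty\Bigr\},\\
  T_\lambda&=\exp\tf_\lambda=\Bigl\{\tau\in(S^1)^\bL\Bigm|
             \sum(1+\abs{\lambda_k})\abs{1-\tau_k}^2<\infty\Bigr\}.
\end{align*}
Since \(\abs{\Lambda_k}^2=2\abs{\lambda_k}\), the Hilbert Lie group
\(T_\lambda\) acts analytically on \(M_\Lambda\) by left
multiplication. It has the moment map
\(\mu_\Lambda^t(x)=\sum t_k(h(x_k)+\lambda_k)\), which is a continuous
quadratic polynomial in \(x-\Lambda\).

By~\eqref{eq:convergence} and the Cauchy--Schwarz inequality,
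\(\beta(t)=\sum t_ku_k\) is a continuous surjection
\(\tf_\lambda\to\tf\). It induces a homomorphism \(T_\lambda\to T\),
whose kernel \(N_\beta\) has Lie algebra \(\nf=\ker\beta\). The zero
set \(Z\) of the moment map for \(N_\beta\) consists of those \(x\) for
which there is a \(\phi(x)\in B\), necessarily unique, with
\begin{equation}
  \label{eq:level}
  h(x_k)=\phi(x)(u_k)-\lambda_k\qquad\text{for all \(k\).}
\end{equation}
It is closed and contains \(\Lambda\). Put
\(M(\beta,\lambda)=Z/N_\beta\).

We quote two general facts. First, if a Hilbert Lie group acts
analytically, freely and properly on a Hilbert manifold, then the
quotient is a manifold and the projection is a principal bundle
\cite[III.1.5]{Bourbaki}, \cite{JN}. Second, an almost hyper-Hermitian
structure whose three two-forms are closed is hyperKähler
\cite[Lemma~6.8]{Hitchin}.

\begin{proposition}
  \label{prop:model}
  The hyperKähler quotient \(M(\beta,\lambda)\) is a complete
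  hypertoric manifold with moment map \(\phi\), flats \(H_k\) and
  potential \(V_0\).
\end{proposition}

\begin{proof}
  Let \(x\in M_\Lambda\). The sequence \(x-\Lambda\) is bounded, and
  only finitely many \(\Lambda_k\) lie in any bounded set. So
  \(\bK=\{k\mid x_k=0\}\) is finite, and there is a \(c>0\), depending
  on \(x\), with
  \begin{equation}
    \label{eq:compare}
    c^{-1}(1+\abs{\lambda_k})\leqslant\abs{x_k}^2
    \leqslant c\,(1+\abs{\lambda_k}),\qquad k\notin\bK.
  \end{equation}
  This has three consequences.
  \begin{enumerate}
  \item[(i)] If \(\tau\in(S^1)^\bL\) and \(\tau x\in M_\Lambda\), then
    \(\tau\in T_\lambda\). In particular, each non-empty fibre of
    \(\phi\colon Z\to B\) is one \(T_\lambda\)-orbit.
  \item[(ii)] The action is proper. For suppose \(x^j\to x\) and
    \(\tau^jx^j\to x'\). Pass to a subsequence along which \(\tau^j\)
    converges in each coordinate, to \(\tau\) say. Then \(x'=\tau x\)
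    and
    \(\norm{\tau^jx-\tau x}\leqslant\norm{x-x^j}+\norm{\tau^jx^j-x'}\to0\).
    So \(\tau^j\to\tau\) in \(T_\lambda\).
  \item[(iii)] The map \(t\mapsto t\cdot x=(\qi t_kx_k)\) is an
    isomorphism of \(\tf_\lambda/\bR^\bK\) onto a closed subspace
    \(F\), and there is an orthogonal decomposition
    \(\ell^2(\bL,\bH)=\bH^\bK\oplus F\oplus IF\oplus JF\oplus KF\).
  \end{enumerate}

  Now let \(x\in Z\). By~\eqref{eq:level}, \(\bK\) labels the flats
  through \(\phi(x)\). Regularity implies that the stabiliser
  \((S^1)^\bK\) of \(x\) injects into \(T\). So \(N_\beta\) acts freely
  on \(Z\), and \(\nf\) maps isomorphically onto a closed subspace
  \(\nf\cdot x\) of codimension \(n-\abs\bK\) in \(F\). The derivative
  of the moment map for \(N_\beta\) is given by inner products with the
  three orthogonal spaces \(A(\nf\cdot x)\), so it is onto. Hence \(Z\)
  is an analytic submanifold with
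  \(T_xZ=\nf\cdot x\oplus\mathcal H_x\), where \(\mathcal H_x\) is the
  orthogonal complement of the quaternionic span of \(\nf\cdot x\).
  By~(iii), \(\mathcal H_x\) is a quaternionic subspace of real
  dimension \(4\abs\bK+4(n-\abs\bK)=4n\).

  Thus \(Z\to M(\beta,\lambda)\) is a principal bundle over a
  \(4n\)-manifold, with connection \(\mathcal H\), and the base
  inherits a metric and \(I,J,K\) from \(\mathcal H\). On \(Z\) the
  closed forms \(\omega_A\) are invariant and annihilate
  \(\nf\cdot x\). They descend, so the quotient is hyperKähler, just as
  in~\cite{HKLR}. A path of finite length in the quotient has a
  horizontal lift of the same length, and this converges in the closed
  set \(Z\). So the quotient is complete.

  The torus \(T=T_\lambda/N_\beta\) acts with moment map \(\phi\). The
  stabiliser of \([x]\) is \((S^1)^\bK\), and it acts faithfully on
  \(\bH^\bK\subset\mathcal H_x\). So the action is effective on each
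  component, and the non-free orbits are those over the \(H_k\). By
  Theorem~\ref{thm:homeo} each component maps onto \(B\), so by~(i)
  there is only one component.

  Finally, suppose \(\bK\) is empty, and take \(\alpha\in\tf^*\) and a
  unit vector \(e\in\iH\). Let \(\eta_k\perp\qi x_k\) satisfy
  \(dh(\eta_k)=\alpha(u_k)e\). Then
  \[
    \norm\eta^2=\sum\frac{\alpha(u_k)^2}{\abs{x_k}^2}
    =\sum\frac{\alpha(u_k)^2}{2r_k}=V_0(\alpha,\alpha)<\infty.
  \]
  The vector \(\eta\) is tangent to \(Z\), is orthogonal to \(F\) and
  has \(d\phi(\eta)=e\otimes\alpha\). By~\eqref{eq:length}, the
  potential is \(V_0\).
\end{proof}

A \emph{Taub-NUT deformation} of a hypertoric structure is another
such structure, with the same action and moment map, whose potential
differs by a constant. This corresponds to changing the constants
\(c_{ij}\) of \cite[\S2.4]{DS}. The deformations that add a positive
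semi-definite constant will be called \emph{positive}. They are
produced by the following hyperKähler quotient, which is the
definition used by Bielawski~\cite{Bielawski}.

\begin{lemma}
  \label{lem:TN}
  Let \(M\) be complete and hypertoric with potential \(V\), and let
  \(C\in S^2\tf\) be positive semi-definite. Then \(M\) has a complete
  Taub-NUT deformation with potential \(V+C\).
\end{lemma}

\begin{proof}
  By iteration, we may assume \(C=w\otimes w\) with \(w\in\tf\). Let
  \(\bR\) act on \(M\times\bH\) by \(s\cdot(p,q)=(\exp(sw)p,q+s)\).
  This action is free and proper, and the zero set of its moment map is
  \(\operatorname{Im}q=\mu(p)(w)\). Setting \(\operatorname{Re}q=0\)
  identifies the hyperKähler quotient with \(M\), preserving the
  \(T\)-action and \(\mu\). Completeness follows by lifting paths, as
  above. Let \(\eta\) be the horizontal lift to \(M^\circ\) of
  \(e\otimes\alpha\), with \(\abs e=1\). Then \((\eta,\alpha(w)e)\) is
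  tangent to the zero set and orthogonal to the orbits of
  \(T\times\bR\). Its squared length is
  \(V(\alpha,\alpha)+\alpha(w)^2\), so \eqref{eq:length} gives the
  result.
\end{proof}

\subsection{The classification}

Take any admissible family, and any positive semi-definite
\(C\in S^2\tf\) that is definite on \(\tf_1^0\). Let \(T_1\) be the
subtorus with Lie algebra \(\tf_1\), and put \(m=n-\dim T_1\). The
flats are pulled back from an admissible family in
\(\iH\otimes\tf_1^*\) whose normals span. So
Proposition~\ref{prop:model} gives a hypertoric \(T_1\)-manifold
\(M(\beta,\lambda)\), which is a point if there are no flats.

Regard \(C\) as a map \(\tf^*\to\tf\), and put \(\tf'=C(\tf_1^0)\).
Definiteness on \(\tf_1^0\) gives \(\tf=\tf_1\oplus\tf'\), and the
annihilators of these two summands are \(C\)-orthogonal. Hence
\(C=C_1+C'\), with \(C_1\in S^2\tf_1\) positive semi-definite and
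\(C'\in S^2\tf'\) positive definite. Formula~\eqref{eq:GH}, with
potential \(C'\) and the trivial connection, makes
\(E=\tf'\times(\iH\otimes\tf'^*)\) into a flat copy of \(\bH^m\), on
which \(\tf'\) acts by translations. The kernel \(\Pi\) of the covering
homomorphism \(T_1\times\tf'\to T\) projects isomorphically onto a
lattice in \(\tf'\). Therefore
\begin{equation}
  \label{eq:twisted}
  M'=(M(\beta,\lambda)\times E)/\Pi
  \cong(M(\beta,\lambda)\times\bH^m)/\bZ^m
\end{equation}
is a complete hypertoric \(T\)-manifold with potential \(V_0+C'\). By
Lemma~\ref{lem:TN}, it has a positive Taub-NUT deformation with
potential \(V_0+C\).

To identify the underlying manifold, send
\((p,s,y)\in M(\beta,\lambda)\times E\) to \(([\exp s,p],b)\), where
\(b\) restricts to \(\phi(p)\) on \(\tf_1\) and to \(y\) on \(\tf'\).
This induces an equivariant diffeomorphism of \(M'\) with
\[
  \bigl\{([\tau,p],b)\in(T\times_{T_1}M(\beta,\lambda))\times B
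  \bigm| b|_{\tf_1}=\phi(p)\bigr\},
\]
under which the moment map becomes \(b\). A splitting
\(T=T_1\times T_2\) identifies this space with
\[
  M(\beta,\lambda)\times T_2\times(\iH\otimes\tf_2^*)
  =M(\beta,\lambda)\times(S^1\times\bR^3)^m,
\]
carrying the product action and moment map. The product metric has
potential \(V_0+C_2\), for a positive definite constant
\(C_2\in S^2\tf_2\), and this differs from \(V_0+C\) by a constant.

By Proposition~\ref{prop:potential}, every complete hypertoric manifold
is isomorphic to one of those just built. This completes the proof of
the theorem of Dancer and Swann, in the following form.

\begin{theorem}
  \label{thm:main}
  Every complete connected hypertoric manifold \(M\) of dimension
  \(4n\) may be identified, together with its action and moment map,
  with
  \[
    M(\beta,\lambda)\times(S^1\times\bR^3)^m,
  \]
  where \(M(\beta,\lambda)\) is the hyperKähler quotient of the flat
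  Hilbert manifold \(M_\Lambda\) by the Abelian Hilbert Lie group
  \(N_\beta\). Its hyperKähler structure is the product structure or a
  Taub-NUT deformation of it. More precisely, it is a positive Taub-NUT
  deformation, possibly trivial, of the locally product
  structure~\eqref{eq:twisted}.

  The formula \(V=V_0+C\) gives a bijection between isomorphism classes
  of complete hypertoric \(T\)-manifolds and pairs consisting of an
  admissible family of flats and a positive semi-definite
  \(C\in S^2\tf\) that is definite on \(\tf_1^0\). \qed
\end{theorem}

The accompanying statement about moment maps needs only
Theorem~\ref{thm:homeo}.

\begin{corollary}
  The moment map of a complete hypertoric manifold takes every value
  in \(B\cong\bR^{3n}\). Each fibre is a single \(T\)-orbit, and so is
  connected. \qed
\end{corollary}

\begin{remark}
  \label{rem:twist}
  If only positive deformations are allowed, then the local
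  product~\eqref{eq:twisted} cannot always be replaced by a global one.
  Indeed, \(M\) is a positive deformation of a product structure
  exactly when \(C\geqslant C_2\) for some choice of \(T_2\) and
  \(C_2\). Equivalently, the image of \(C\) must contain the Lie algebra
  of a subtorus complementary to \(T_1\). This holds if \(m=0\), and
  also if \(C\) is definite. It fails for
  \(\Gamma=\bZ u_1\oplus\bZ u_2\), with the single flat \(H(u_1,0)\)
  and \(C=w\otimes w\), \(w=\sqrt2\,u_1+u_2\). That manifold is the
  flat space \((\bH\times\bH)/\bZ\), where the generator rotates the
  first factor through an irrational multiple of \(2\pi\) and
  translates the second.
\end{remark}

\end{document}
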